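\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Gen}{\texttt{FIX-GEN}}
\newcommand{\Bip}{\texttt{FIX-BIPARTITE}}
\newcommand{\Inc}{\texttt{INC-GEN}}
\newcommand{\Absorb}{\texttt{Absorb}}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\bfd}{\mathbf d}
\newcommand{\LB}{\underline b}

\title{Linear-time uniform generation of graphs with given degrees\\ using one switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arman, Gao and Wormald proved that a simple graph with a given degree sequence can be generated exactly uniformly in expected time $O(M)$ whenever $\Delta^4=O(M)$, where $\Delta$ is the largest degree and $M$ is the degree sum. We give a short, self-contained proof of this result, using a simpler algorithm. It fixes the positions of the loops and multiple edges of a random pairing and removes them one copy at a time. One switching handles all loops and all multiplicities, and the only estimate needed about the pairing is a first moment. The space required drops from $O(n^2)$, for $n$ vertices, to $O(M)$. The same proof applies to bipartite graphs.
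\end{abstract}

\noindent\hspace{0.5in}\textbf{Keywords:} exact sampling, degree sequences, configuration model, switchings

\section{Introduction}\label{s:intro}

A basic task in random generation is to produce a simple graph with prescribed degrees so that all such graphs are equally likely. Write $n$ for the number of vertices, $M$ for the degree sum and $\Delta$ for the largest degree. The enumeration arguments of Bender and Canfield~\cite{BC} and Bollob\'as~\cite{Bol} suggest drawing multigraphs from the configuration model until a simple one appears, but this is slow unless the degrees are very small. McKay and Wormald~\cite{MW} repaired the multigraph by switchings instead, and obtained an exactly uniform sampler with expected run time $O(M^2\Delta^2)$ when $\Delta^4=O(M)$. Gao and Wormald extended the method to regular graphs of degree $o(\sqrt n)$~\cite{GWreg} and to power-law sequences~\cite{GWpl}. Arman, Gao and Wormald~\cite{AGW} then achieved expected run time $O(M)$ for $\Delta^4=O(M)$ with their algorithm \Inc.

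Another line of research allows a small error in the distribution. It includes the fast asymptotically uniform samplers of Bayati, Kim and Saberi~\cite{BKS} and Zhao~\cite{Zhao}, and the Markov chain methods of Jerrum and Sinclair~\cite{JS} and Cooper, Dyer and Greenhill~\cite{CDG}. Recently Robertson~\cite{Rob} bounded the mixing time of the switch chain by $O(\Delta^2M\log M)$ when $M/\Delta^8$ is large enough. Polynomial mixing for all degree sequences, together with an exact sampler running in expected polynomial time, has been announced in~\cite{OAI}. These results do not give exact sampling in linear time.

Our aim is a simpler proof of the main result of~\cite{AGW}. We first recall where the work in that proof lies. Algorithm \Inc\ groups multigraphs by their \emph{numbers} of loops and double edges. All higher multiplicities must be excluded at the outset. Showing that this succeeds with constant probability uses estimates from~\cite{MW} and, when $\Delta^4=\Theta(M)$, a Poisson approximation. Loops and double edges are then removed by two different switchings. To preserve uniformity, the algorithm must count ways of undoing each switching, which could have occurred anywhere in the graph. A scheme called incremental relaxation splits each count into two stages. This leaves four backward counts to bound, the hardest of which is evaluated by inclusion--exclusion with the help of an adjacency matrix.

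We fix the \emph{positions} of the bad edges instead. Let $R$ consist of all loops and all copies of multiple edges in the random multigraph. Given $R$, the rest is a uniformly random simple graph that avoids $R$ and has the remaining degrees. We take one copy of an edge $uv$ out of $R$ and absorb it, replacing two random edges $xx'$ and $yy'$ by $ux$, $vy$ and $x'y'$. To undo this, one chooses an edge at $u$, an edge at $v$, and an edge $x'y'$. The number of choices for the first two edges is determined by the degrees. For the third, all but $O(\Delta^2)$ edges will do, and the exceptions can be listed directly. So there is just one quantity to compute, and the correction for it causes a rejection with probability $O(\Delta^2/M)$. The switching never creates the edge $uv$. We compensate by sometimes keeping the last copy of $uv$ as an ordinary edge. Since $R$ has $O(\Delta^2)$ edges on average, a run succeeds with probability $\Omega(1)$ when $\Delta^4=O(M)$.

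The ingredients all have precedents. The combination of switchings with forward and backward rejection is from~\cite{MW}. The closest algorithm is Zhao's approximate sampler~\cite{Zhao}. It removes one bad edge at a time by a switching on three edges, and its analysis fixes the set of bad edges and continues to treat the last copy of a multiple edge as bad. Gao and Greenhill~\cite{GG} used the same three-edge switching to remove forbidden edges from a random regular graph. Gao and Wormald recorded the positions of multiple edges in a ``signature''~\cite{GWenum}. In their exact sampler~\cite{GWpl} they do this for multiple edges between vertices of high degree, and put back a single edge with a suitable probability. Finally, counting the ways to undo a switching \emph{for given $x$ and $y$} is an instance of incremental relaxation~\cite{AGW}, in which the first stage happens to need no rejection. Our contribution is to combine these ideas into one exact step, which is the whole algorithm once the pairing has been drawn. The proofs below use no result from these papers.

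Section~\ref{s:results} states the results, and Section~\ref{s:fixed} treats the initial multigraph. The algorithm is defined and analysed in Section~\ref{s:alg}, and adapted to bipartite graphs in Section~\ref{s:bip}.

\section{Main results}\label{s:results}

Let $\bfd=(d_1,\ldots,d_n)$ be \emph{graphical}, that is, the degree sequence of some simple graph on $[n]$. Put $M=\sum_i d_i$ and $\Delta=\max_i d_i$. Isolated vertices play no role, so we assume that every $d_i\ge1$, and hence $n\le M\le n^2$. As usual, an arithmetic operation on integers of $O(\log M)$ bits, or a uniform random choice from a range of such integers, takes unit time. Space is measured in words.

Our first theorem gives all the guarantees of~\cite[Theorem~1]{AGW}, with the algorithm \Gen\ of Section~\ref{s:alg} in place of \Inc.

\begin{thm}\label{thm:main}
For every graphical sequence $\bfd$, algorithm \Gen\ terminates with probability $1$, and its output is uniformly distributed over the simple graphs with degree sequence $\bfd$. Its expected run time is $O(M)$ when $\Delta^4=O(M)$. It uses space $O(M)$, and in particular $O(n^2)$.
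\end{thm}

In~\cite{AGW}, linear time requires space $O(n^2)$, while space $O(M)$ is obtained with expected time $O(M\log\Delta)$. We also recover the bipartite result~\cite[Theorem~4]{AGW}. The results of that paper for regular graphs of larger degree and for power-law sequences are not considered here.

\begin{thm}\label{thm:bip}
Let $(\mathbf s,\mathbf t)$ be the degree sequence of a simple bipartite graph with $M$ edges, largest degree $\Delta$ and no isolated vertices. Algorithm \Bip\ outputs a uniformly random simple bipartite graph with these degrees, using space $O(M)$. Its expected run time is $O(M)$ when $\Delta^4=O(M)$.
\end{thm}

\section{Fixing the loops and multiple edges}\label{s:fixed}

We regard a multigraph on $[n]$ as a multiset of edges, and use $+$ and $-$ for multiset sum and difference. The size $|R|$ of a multigraph $R$ counts edges with multiplicity, and a loop contributes $2$ to the degree of its vertex. Define
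\[
\G(R)=\{H:\ H\text{ is simple, no edge of $H$ occurs in $R$, and $H+R$ has degree sequence }\bfd\}.
\]
All graphs in $\G(R)$ have the same degree sequence, and $\G(\emptyset)$ is the set we wish to sample from.

In the configuration model, vertex $i$ is a bin holding $d_i$ points, and a \emph{pairing} is a perfect matching of the $M$ points. Contracting the bins gives a multigraph $G$ with degree sequence $\bfd$. The \emph{bad part} of $G$ consists of all its loops and all copies of its multiple edges.

\begin{lemma}\label{lem:initial}
Let $G$ be obtained from a uniformly random pairing, and let $R$ be its bad part. Conditional on $R$, the graph $G-R$ is uniform in $\G(R)$. If $M\ge6$ then $\ex|R|\le\Delta^2$.
\end{lemma}

\begin{proof}
For any possible value of $R$, the multigraphs with bad part $R$ are exactly the $H+R$ with $H\in\G(R)$. The permutations of points within bins act transitively on the pairings that give a fixed multigraph. Dividing by the order of a stabiliser, we see that a multigraph with edge multiplicities $\mu_{ij}$ arises from
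\[
\frac{\prod_i d_i!}{\prod_i 2^{\mu_{ii}}\mu_{ii}!\ \prod_{i<j}\mu_{ij}!}
\]
pairings. This number depends only on the bad part, which proves the first claim.

A fixed point is matched within its own bin with probability at most $(\Delta-1)/(M-1)$. Given that it is matched to a specified point of another bin, there are at most $(\Delta-1)^2$ other possible pairs between the two bins, each present with probability $1/(M-3)$. So the point lies in an edge of $R$ with probability at most $\Delta^2/(M-3)$. Hence $\ex|R|\le\frac M2\cdot\frac{\Delta^2}{M-3}\le\Delta^2$.
\end{proof}

\section{Algorithm \Gen}\label{s:alg}

The algorithm repeatedly calls a procedure \Absorb, which takes a graph $H\in\G(R)$ and either rejects or returns a graph in $\G(R')$, where $R'$ is $R$ with one edge removed.

\medskip
\noindent\textbf{Algorithm} \Gen$(\bfd)$:
\begin{enumerate}[nosep]
\item Generate a uniformly random pairing, with multigraph $G$.
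\item Let $R$ be the bad part of $G$, and set $H=G-R$.
\item While $R\neq\emptyset$, replace $(H,R)$ by \Absorb$(H,R)$.
\item Output $H$.
\end{enumerate}
\medskip

After any rejection the algorithm returns to line~1. A \emph{run} is one attempt, ending in an output or a rejection.

\subsection{\Absorb}\label{s:absorb}

Fix $R\neq\emptyset$. Let $uv$, with $u\le v$, be its lexicographically first edge, and let $R'=R-uv$, so that just one copy is removed. Partition $\G(R')$ into
\[
\A=\{H'\in\G(R'): uv\notin H'\}\qquad\text{and}\qquad\B=\{H'\in\G(R'): uv\in H'\}.
\]
Call $uv$ \emph{keepable} if $u\ne v$ and $uv\notin R'$. In that case $H\mapsto H+uv$ is a bijection from $\G(R)$ to $\B$. Otherwise $\B$ is empty.

The graphs in $\A$ will be reached by switchings. No graph $K\in\G(R)\cup\A$ has an edge that occurs in $R$. For such a graph, say that $wz$ is \emph{free in $K$} if $w\neq z$ and $wz$ is not an edge of $K+R$. An \emph{ordered edge} of $K$ is a pair $(w,z)$ with $wz\in K$.

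\begin{definition}[switching]
Let $H\in\G(R)$. Two ordered edges $(x,x')$ and $(y,y')$ of $H$ define a \emph{switching} if $ux$, $vy$ and $x'y'$ are distinct and are all free in $H$. The switching creates the graph
\[
H'=H-xx'-yy'+ux+vy+x'y'.
\]
\end{definition}

See Figure~\ref{f:switch}. We do not require the six vertices to be distinct. In particular, $uv$ may be a loop.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill,inner sep=1.6pt}]
\foreach \s/\k in {0/L,7.5/R}{
 \node[dot,label=above:{$u$}] (u\k) at (\s,2) {};
 \node[dot,label=above:{$v$}] (v\k) at (\s+1.6,2) {};
 \node[dot,label=left:{$x$}] (x\k) at (\s-0.7,1) {};
 \node[dot,label=right:{$y$}] (y\k) at (\s+2.3,1) {};
 \node[dot,label=below:{$x'$}] (p\k) at (\s,0) {};
 \node[dot,label=below:{$y'$}] (q\k) at (\s+1.6,0) {};
}
\draw[line width=2.5pt,gray] (uL)--(vL);
\draw[thick] (xL)--(pL) (yL)--(qL);
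\draw[dashed] (uL)--(xL) (vL)--(yL) (pL)--(qL);
\draw[->,thick] (3.8,1)--(5.3,1);
\draw[thick] (uR)--(xR) (vR)--(yR) (pR)--(qR);
\draw[dashed] (xR)--(pR) (yR)--(qR);
\end{tikzpicture}
\caption{A switching. The grey edge is the copy of $uv$ taken from $R$. Dashed pairs are free.}
\label{f:switch}
\end{figure}

Let $f(H)$ be the number of switchings on $H$. For $H'\in\A$ and vertices $x,y$ such that $ux$ and $vy$ are distinct edges of $H'$, let
\[
b(H',x,y)=\bigl|\{\text{ordered edges $(x',y')$ of $H'$}:\ xx'\text{ and }yy'\text{ are free in }H'\}\bigr|.
\]
The parameters $\LB$ and $\rho$ in the procedure depend only on $R$, and are given in Section~\ref{s:par}.

\medskip
\noindent\textbf{procedure} \Absorb$(H,R)$:
\begin{enumerate}[nosep]
\item If $\LB\le0$, reject.
\item With probability $\rho$, return $(H+uv,R')$. Otherwise continue.
\item Choose ordered edges $(x,x')$ and $(y,y')$ of $H$ independently and uniformly.
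\item f-rejection: reject if they do not define a switching. Otherwise let $H'$ be the graph created.
\item b-rejection: reject with probability $1-\LB/b(H',x,y)$.
\item Return $(H',R')$.
\end{enumerate}

\subsubsection{Parameters in \Absorb}\label{s:par}

Every graph in $\G(R)$ has $m=M-2|R|$ ordered edges, and every graph in $\G(R')$ has $m+2$. Let $h_w=d_w-\deg_{R'}(w)$ be the degree of $w$ in the graphs of $\G(R')$. Define
\[
\LB=m+2-6\Delta^2,\qquad
D=\begin{cases}h_uh_v&\text{if }u\neq v,\\ h_u(h_u-1)&\text{if }u=v.\end{cases}
\]
Since $uv$ is absent from each $H'\in\A$, there are exactly $D$ pairs $(x,y)$ for which $ux$ and $vy$ are distinct edges of $H'$. When $\LB>0$, which implies $m>0$, set
\[
\rho=\frac{D\LB}{m^2+D\LB}\quad\text{if $uv$ is keepable},\qquad \rho=0\quad\text{otherwise}.
\]

The next lemma contains all the counting we need. It also shows that the procedure is well defined. We prove it in Section~\ref{s:proof}.

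\begin{lemma}\label{lem:count}
Let $H\in\G(R)$ and $H'\in\A$, and let $ux$ and $vy$ be distinct edges of $H'$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Every switching on $H$ creates a graph in $\A$.
\item Among all switchings on graphs of $\G(R)$, exactly $b(H',x,y)$ create $H'$ and use these $x$ and $y$.
\item $\LB\le b(H',x,y)\le m+2$ and $f(H)\ge m^2-10\Delta^2m$.
\end{enumerate}
\end{lemma}

\subsection{Uniformity}\label{s:unif}

\begin{thm}\label{thm:unif}
A run of \Gen\ outputs each graph in $\G(\emptyset)$ with the same positive probability.
\end{thm}

\begin{proof}
For $R\ne\emptyset$, put $\kappa(R)=(1-\rho)D\LB/m^2$ if $\LB>0$, and $\kappa(R)=0$ otherwise. We claim that
\begin{equation}\label{e:column}
\sum_{H\in\G(R)}\pr\bigl(\Absorb(H,R)\text{ returns }(H',R')\bigr)=\kappa(R)\qquad\text{for every }H'\in\G(R').
\end{equation}
We may assume that $\LB>0$. A graph $H'\in\A$ can be returned only after a switching. Group the switchings that create it according to the $D$ possible pairs $(x,y)$. By Lemma~\ref{lem:count}(b), the left side of~\eqref{e:column} equals
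\[
\sum_{(x,y)}b(H',x,y)\cdot\frac{1-\rho}{m^2}\cdot\frac{\LB}{b(H',x,y)}=\frac{(1-\rho)D\LB}{m^2}.
\]
If $H'\in\B$, then $uv$ is keepable. By Lemma~\ref{lem:count}(a), $H'$ can be returned only in line~2, from the input $H'-uv$. The left side of~\eqref{e:column} is then $\rho$, which equals $(1-\rho)D\LB/m^2$ by its definition. This proves the claim.

Now condition on the initial bad part $R_0$, and let $k=|R_0|$. The subsequent values $R_1,\ldots,R_k=\emptyset$ of $R$ are determined by $R_0$. By Lemma~\ref{lem:initial}, \eqref{e:column} and induction on $t$, each graph in $\G(R_t)$ is reached after $t$ calls with probability $\kappa(R_0)\cdots\kappa(R_{t-1})/|\G(R_0)|$. Taking $t=k$ and averaging over $R_0$ shows that all graphs in $\G(\emptyset)$ are output with the same probability. It is positive because $\bfd$ is graphical, so that $\pr(R_0=\emptyset)>0$.
\end{proof}

Since the runs are independent, \Gen\ terminates with probability $1$ and has uniform output.

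\subsection{Time and space complexity}\label{s:time}

\begin{lemma}\label{lem:success}
If $M\ge64\Delta^2$, a run of \Gen\ gives an output with probability at least $\frac12\exp(-128\Delta^4/M)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:initial} and Markov's inequality, the initial bad part has at most $2\Delta^2$ edges with probability at least $1/2$. Suppose that it does. Then in every call of \Absorb\ we have $m\ge M-4\Delta^2\ge M/2\ge32\Delta^2$, so $\LB>0$. By Lemma~\ref{lem:count}(c), whatever its input graph, the call rejects with probability at most
\[
\Bigl(1-\frac{f(H)}{m^2}\Bigr)+\Bigl(1-\frac{\LB}{m+2}\Bigr)\le\frac{16\Delta^2}{m}\le\frac{32\Delta^2}{M}\le\frac12.
\]
There are at most $2\Delta^2$ calls, and $1-t\ge e^{-2t}$ for $0\le t\le1/2$. The bound follows.
\end{proof}

The following result completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:time}
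\Gen\ can be implemented in space $O(M)$, with expected run time $O(M)$ when $\Delta^4=O(M)$.
\end{thm}

\begin{proof}
We generate the pairing by shuffling the $M$ points, and then radix sort the edges of $G$. This separates $H$ from $R$ and lists $R$ in lexicographic order, in time $O(M)$. We also store the edges of $H$ in an array, and keep unsorted adjacency lists for $H$ and for $R$. The space used is $O(M)$.

Consider a call of \Absorb. The array gives a random ordered edge in constant time, and is updated by overwriting at most two entries and appending one. Testing whether a pair is free, or updating an adjacency list, takes time $O(\Delta)$. To find $b(H',x,y)$, let $Z_x$ be the set consisting of $x$ and its neighbours in $H'+R$, and define $Z_y$ likewise. Mark these two sets, each of size $O(\Delta)$, in an array indexed by the vertices, which is cleared after use. Then $m+2-b(H',x,y)$ is the number of ordered edges $(x',y')$ of $H'$ with $x'\in Z_x$, plus the number with $y'\in Z_y$ and $x'\notin Z_x$. Both numbers are found in time $O(\Delta^2)$ by scanning the adjacency lists of the marked vertices. All probabilities in the procedure are ratios of integers of size $O(M^3)$. Thus a call takes time $O(\Delta^2)$, and a run with initial bad part $R_0$ takes time $O(M+\Delta^2|R_0|)$.

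Let $T$ be the expected time of one run and $p$ its probability of success. The expected total time is $\sum_{i\ge0}(1-p)^iT=T/p$. Suppose that $\Delta^4\le CM$ for a constant $C$. If $M\ge64\Delta^2$, then $T=O(M+\Delta^4)=O(M)$ by Lemma~\ref{lem:initial}, and $p\ge\frac12e^{-128C}$ by Lemma~\ref{lem:success}. Otherwise $M^2<64^2\Delta^4\le64^2CM$, so $M$ is bounded. Only finitely many sequences $\bfd$ are then possible, and each has $p>0$ by Theorem~\ref{thm:unif}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{s:proof}

\emph{Part (a).} In a switching we have $xx'\neq yy'$, since otherwise $x'y'$ would be a loop or the edge $xx'$, and so would not be free. Thus two distinct edges are deleted and three distinct free ones are added. The result is simple and has no edge in $R$, so it does not contain $uv$. The degrees change exactly as they would on adding $uv$. Hence the result lies in $\A$.

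\medskip\noindent
\emph{Part (b).} Suppose that a switching creates $H'$. The two deleted edges $xx'$ and $yy'$ are not loops, are not in $R$, and are not among the added edges, so they are free in $H'$. Hence $(x',y')$ is counted by $b(H',x,y)$. Together with $H'$, $x$ and $y$, it determines the switching and the graph it was applied to.

Conversely, let $(x',y')$ be counted by $b(H',x,y)$. As $xx'$ is free in $H'$ and $ux\in H'$, we have $x'\notin\{u,x\}$, and so $x'y'\ne ux$. Similarly $x'y'\ne vy$. Also $xx'\neq yy'$, since equality would force $y'=x$ and make $xx'$ an edge of $H'$. Therefore
\[
K=H'-ux-vy-x'y'+xx'+yy'
\]
is obtained by deleting three distinct edges and adding two distinct free ones. It is simple, has no edge in $R$, and has the degrees required of a graph in $\G(R)$. The three deleted edges are free in $K$. So $(x,x')$ and $(y,y')$ define a switching on $K\in\G(R)$ that creates $H'$.

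\medskip\noindent
\emph{Part (c).} Let $K\in\G(R)\cup\A$ and let $w$ be a vertex. Either $K+R$ or $K+R-uv$ has degree sequence $\bfd$, so there are at most $\Delta+2$ vertices $z$ for which $wz$ is not free. Each has degree at most $\Delta$ in $K$, and $\Delta(\Delta+2)\le3\Delta^2$. Thus
\begin{equation}\label{e:blocked}
\text{at most $3\Delta^2$ ordered edges $(z,z')$ of $K$ are such that $wz$ is not free in $K$.}
\end{equation}
Applying this in $H'$ to $(x',y')$ with $w=x$, and to $(y',x')$ with $w=y$, gives the bounds on $b(H',x,y)$.

Now consider the $m^2$ choices of $(x,x')$ and $(y,y')$ in $H$. By~\eqref{e:blocked}, each of $ux$, $vy$ and $x'y'$ fails to be free for at most $3\Delta^2m$ choices. (For $x'y'$, fix $(x,x')$ and take $w=x'$.) At most $\Delta m$ choices have $x=y$. In every remaining choice the three pairs are distinct. Indeed, the free pair $x'y'$ contains neither $x$ nor $y$, because $xx'$ and $yy'$ are edges, so it differs from $ux$ and $vy$. Moreover, $ux=vy$ with $x\ne y$ would give $ux=uv$, which is not free. Hence $f(H)\ge m^2-10\Delta^2m$. \qed

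\section{Bipartite graphs}\label{s:bip}

Let the parts be $X$ and $Y$, with degrees $\mathbf s$ and $\mathbf t$ and with $M$ points on each side. All graphs in this section respect this bipartition. Algorithm \Bip\ is \Gen\ with two changes.

First, the pairing is a uniformly random bijection between the points of $X$ and those of $Y$. A multigraph arises from $\prod s_i!\prod t_j!/\prod\mu_{ij}!$ pairings, which again depends only on its bad part. For $M\ge2$, a point of $X$ lies in a multiple edge with probability at most $(\Delta-1)^2/(M-1)$. Since $\Delta\le M$, this gives $\ex|R|\le\Delta^2$. So Lemma~\ref{lem:initial} still holds.

Second, in \Absorb\ we take $u\in X$ and $v\in Y$, and use only ordered edges with $x',y\in X$ and $x,y'\in Y$. All three new edges then join $X$ to $Y$. There are $m=M-|R|$ choices for each of $(x,x')$ and $(y,y')$, and $b(H',x,y)$ counts a subset of the $m+1$ edges of $H'$. Set $\LB=m+1-6\Delta^2$, and define $D=h_uh_v$ and $\rho$ as before.

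The proofs in Sections~\ref{s:unif}--\ref{s:proof} now apply with $m+1$ in place of $m+2$. This proves Theorem~\ref{thm:bip}.

\begin{thebibliography}{99}

\bibitem{AGW} A.~Arman, P.~Gao and N.~Wormald, Fast uniform generation of random graphs with given degree sequences, arXiv:1905.03446. Extended abstract in \emph{Proc.\ FOCS 2019}.

\bibitem{BKS} M.~Bayati, J.~H.~Kim and A.~Saberi, A sequential algorithm for generating random graphs, \emph{Algorithmica} 58 (2010), 860--910.

\bibitem{BC} E.~A.~Bender and E.~R.~Canfield, The asymptotic number of labeled graphs with given degree sequences, \emph{J.\ Combin.\ Theory Ser.\ A} 24 (1978), 296--307.

\bibitem{Bol} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J.\ Combin.} 1 (1980), 311--316.

\bibitem{CDG} C.~Cooper, M.~Dyer and C.~Greenhill, Sampling regular graphs and a peer-to-peer network, \emph{Combin.\ Probab.\ Comput.} 16 (2007), 557--593.

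\bibitem{GG} P.~Gao and C.~Greenhill, Uniform generation of spanning regular subgraphs of a dense graph, \emph{Electron.\ J.\ Combin.} 26(4) (2019), P4.28.

\bibitem{GWenum} P.~Gao and N.~Wormald, Enumeration of graphs with a heavy-tailed degree sequence, arXiv:1404.1250.

\bibitem{GWreg} P.~Gao and N.~Wormald, Uniform generation of random regular graphs, \emph{SIAM J.\ Comput.} 46 (2017), 1395--1427.

\bibitem{GWpl} P.~Gao and N.~Wormald, Uniform generation of random graphs with power-law degree sequences, \emph{Proc.\ SODA 2018}, 1741--1758.

\bibitem{JS} M.~Jerrum and A.~Sinclair, Fast uniform generation of regular graphs, \emph{Theoret.\ Comput.\ Sci.} 73 (1990), 91--100.

\bibitem{MW} B.~D.~McKay and N.~C.~Wormald, Uniform generation of random regular graphs of moderate degree, \emph{J.\ Algorithms} 11 (1990), 52--67.

\bibitem{OAI} OpenAI, Polynomial mixing of the switch chain for every graphical degree sequence, preprint, September 2026, \url{https://github.com/openai/math}.

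\bibitem{Rob} S.~J.~Robertson, Mixing times of switch chains via high-dimensional expansion, arXiv:2610.09506.

\bibitem{Zhao} J.~Y.~Zhao, Expand and Contract: sampling graphs with given degrees and other combinatorial families, arXiv:1308.6627.

\end{thebibliography}

\end{document}
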